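\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\supp}{\operatorname{supp}}
\title{Slicing powers of extremal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The powers of the extremal ideal $\E_q$ have the largest Betti numbers among powers of square-free monomial ideals with $q$ generators. Chau, Duval, Faridi, Holleben, Morey, and \c{S}ega proved that $\E_q^3$ is resolved by its Scarf complex, and they conjectured the same for all powers. We prove the conjecture for the fourth power and disprove it for every higher power. We also show that the Betti numbers of $\E_q^r$ can depend on the field. The proofs slice the Newton polytope by coordinate hyperplanes and use discrete Morse theory.
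\end{abstract}

\section{Introduction}

Powers of square-free monomial ideals have a universal upper bound. Cooper et al.~\cite{CEF} defined the extremal ideal $\E_q$ and showed that $\beta_i(I^r)\le\beta_i(\E_q^r)$ for every ideal $I$ generated by $q$ square-free monomials. El Khoury, Faridi, \c{S}ega, and Spiroff~\cite{EFSS} proved that the Scarf complex of $\E_q^r$ is a minimal resolution if $q\le4$ or $r\le2$. Chau, Duval, Faridi, Holleben, Morey, and \c{S}ega~\cite{CDF} added the case $r=3$. Their guiding conjecture is that this holds for all $q$ and $r$. It would give sharp bounds for the Betti numbers of powers, independent of the field.

We determine the powers for which the conjecture is true. By the main result, Theorem~\ref{thm:main}, it holds for all $q$ if $r\le4$, and it fails over every field if $r\ge5$ and $q\ge6$. The pairs with $q=5$ and $r\ge5$ are not decided here. The positive part gives a sharp bound for the projective dimension of fourth powers. For higher powers the failure is severe: Theorem~\ref{thm:graph} finds the cohomology of an arbitrary simplicial complex in a single multidegree of some $\E_q^r$.

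The method has points in common with that of Nor\'en~\cite{N}. He cuts a lattice polytope by the coordinate hyperplanes, so that the cells with labels dividing a given monomial fill a convex region. Labels are then read from the position of cells relative to the hyperplanes, and superfluous cells are removed by matchings built on one piece at a time. His hypothesis that the cutting creates only lattice vertices fails for extremal ideals. The convex regions are still available, and we work with their lattice points, building matchings one piece at a time as he does. The polytopal interpretation of the Scarf complex of $\E_q^r$, and the use of Morse matchings to study it, are already in~\cite{CDF}. Extremal ideals have since been applied to symbolic powers and integral closures~\cite{CDF2}.

Section~\ref{Cell} recalls Scarf complexes and discrete Morse theory, and Section~\ref{Slice} introduces slices and their sides. The main result is proved in Section~\ref{Main}, and in Section~\ref{Graph} slices are constructed from graphs.

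\section{Scarf complexes and Morse theory}\label{Cell}

Let $I$ be a monomial ideal over a field $\mathbb K$. Betti numbers are those of the ideal, so $\beta_0$ counts the minimal generators. The following notion is due to Bayer and Sturmfels~\cite{BS}.

\begin{definition}
Let $X$ be a finite regular cell complex with vertices labeled by the minimal generators of $I$. Label each cell by the least common multiple of its vertices, and let $X_{\le m}$ consist of the cells with labels dividing $m$. Then $X$ is a \emph{cellular resolution} of $I$ if every non-empty $X_{\le m}$ is acyclic over $\mathbb K$. It is \emph{minimal} if every cell has a label different from those of its proper faces.
\end{definition}

In a minimal cellular resolution there are $\beta_{i,m}(I)$ cells of dimension $i$ with label $m$.

\begin{example}
The \emph{Taylor complex} $T$ is the full simplex on the minimal generators. It is a cellular resolution, since each non-empty $T_{\le m}$ is a simplex. If $T_{<m}$ consists of the faces with labels strictly dividing $m$, then Theorem 1.11 in~\cite{BS} gives
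\begin{equation}\label{eq:betti}
\beta_{i,m}(I)=\dim\widetilde H_{i-1}(T_{<m};\mathbb K).
\end{equation}
\end{example}

\begin{definition}
The \emph{Scarf complex} of $I$ consists of the faces of $T$ whose label is not the label of any other face.
\end{definition}

Bayer, Peeva, and Sturmfels~\cite{BPS} showed that this is a subcomplex of $T$. If it is a cellular resolution, then it is clearly minimal.

Faces of $T$ are removed with discrete Morse theory, which was introduced by Forman~\cite{F} and applied to resolutions by Batzies and Welker~\cite{BW}.

\begin{definition}
A matching in the Hasse diagram of a poset is \emph{acyclic} if reversing its edges creates no directed cycle. The unmatched elements are \emph{critical}. A matching of the non-empty faces of $T$ is \emph{homogeneous} if matched faces have equal labels.
\end{definition}

Two results on matchings are needed. The first is part of Theorem 11.13 in~\cite{K}, and the second is Lemma 4.2 in~\cite{J}.

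\begin{theorem}\label{thm:collapse}
If the critical faces of an acyclic matching of a finite simplicial complex form a subcomplex, then the complex collapses onto that subcomplex.
\end{theorem}

\begin{lemma}\label{lem:glue}
The union of acyclic matchings on the fibers of a poset map is an acyclic matching.
\end{lemma}

\section{Slices and their sides}\label{Slice}

This section describes the faces of the Taylor complex of $\E_q^r$ that have a given label.

\begin{definition}
Take a variable $x_B$ for each non-empty $B\subseteq[q]$. The \emph{extremal ideal} $\E_q$ is generated by the monomials $\epsilon_i=\prod_{B\ni i}x_B$ for $i\in[q]$.
\end{definition}

Write $a(B)=\sum_{i\in B}a_i$, and let $V=\{a\in\mathbb N^q\mid a([q])=r\}$. The minimal generators of $\E_q^r$ are the monomials
\[\epsilon_1^{a_1}\cdots\epsilon_q^{a_q}=\prod_Bx_B^{a(B)},\qquad a\in V.\]
Thus the Newton polytope is a copy of the simplex $\mathrm{conv}(V)$, and its coordinate hyperplanes are given by $a(B)=j$. The label of a non-empty face $\sigma\subseteq V$ is identified with the function
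\[z(B)=\max\{a(B)\mid a\in\sigma\}.\]
This function is increasing in $B$. We abbreviate $z(\{1,3\})$ to $z(13)$, and so on.

\begin{example}
Let $q=4$ and $r=2$. The hyperplanes $a_1+a_j=1$ for $j=2,3,4$ meet the simplex in the point $(\frac12,\frac12,\frac12,\frac12)$. So the Newton polytope is not diced in the sense of~\cite{N}.
\end{example}

\begin{definition}
Let $z$ be the label of a face. The \emph{slice} of $z$ and its \emph{sides} are
\[L=\{a\in V\mid a(B)\le z(B)\text{ for all }B\},\qquad F_B=\{a\in L\mid a(B)=z(B)\}.\]
A side is \emph{minimal} if it contains no other side, and \emph{flat} if it is minimal and has at least two points. A point $a\in L$ is \emph{exposed} if $\{a\}$ is a side, and \emph{hidden} if it is in no minimal side.
\end{definition}

A slice is the set of lattice points in a convex polytope, and its sides are non-empty. A face has label $z$ if and only if it is contained in $L$ and meets every minimal side.

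\begin{example}\label{ex:rhombus}
The points $(2,1,1),(1,2,1),(1,1,2)$, and $(2,0,2)$ form a slice. The minimal sides are $F_2=\{(1,2,1)\}$ and $F_{13}=\{(2,0,2)\}$. The other two points are hidden.
\end{example}

The minimal sides determine the Betti numbers.

\begin{proposition}\label{prop:betti}
Let $D$ be the complex of subsets of $L$ that contain no minimal side. Then
\[\beta_{i,z}(\E_q^r)=\dim\widetilde H^{|L|-i-2}(D;\mathbb K).\]
\end{proposition}
\begin{proof}
A subset $\sigma\subseteq L$ has label $z$ if and only if $L\setminus\sigma\in D$. So $D$ is the Alexander dual of $T_{<z}$ on the ground set $L$. Apply~\eqref{eq:betti} and combinatorial Alexander duality~\cite{BT}.
\end{proof}

\begin{proposition}\label{prop:match}
Suppose that every slice of $\E_q^r$ with a flat side has a hidden point. Then the Scarf complex of $\E_q^r$ is a minimal cellular resolution over every field.
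\end{proposition}
\begin{proof}
Consider a label $z$. If its slice $L$ has no hidden point, then it has no flat side, and every point is exposed. In this case $L$ is the only face with label $z$, so it is in the Scarf complex.

If $L$ has a hidden point $h$, then adding or removing $h$ does not affect whether a subset meets all minimal sides. This gives a perfect matching of the faces with label $z$. It is acyclic, since the reversed edges only ever add $h$, while the other edges remove points different from $h$.

By Lemma~\ref{lem:glue}, applied to the label map, these matchings form a homogeneous acyclic matching of $T$. Its critical faces are the Scarf faces. The matching restricts to each simplex $T_{\le m}$, which by Theorem~\ref{thm:collapse} collapses onto its intersection with the Scarf complex. That intersection is therefore contractible or empty.
\end{proof}

Slices persist when the parameters grow.

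\begin{proposition}\label{prop:shift}
If $L$ is a slice for $(q,r)$, then $L+\e_1$ is a slice for $(q,r+1)$ and $L\times\{0\}$ is a slice for $(q+1,r)$. In both cases the sides correspond to those of $L$.
\end{proposition}
\begin{proof}
A point $y$ in the slice of the label of $L+\e_1$ satisfies $y([q]\setminus\{1\})\le r$. So $y_1\ge1$ and $y-\e_1\in L$. A point in the slice of the label of $L\times\{0\}$ has last coordinate zero. The statement about sides is immediate.
\end{proof}

Hidden points will be recognized by looking at subsets of their supports.

\begin{definition}
A non-empty set $B$ is \emph{reduced} if $z(B')<z(B)$ for all $B'\subsetneq B$. It is \emph{harmless} for a point $x\in V$ if one of the following holds.
\begin{enumerate}
\item[(i)] $x(B)<z(B)$.
\item[(ii)] $x(B)\le z(B')$ for some $B'\subsetneq B$.
\item[(iii)] $x(B)\le z(B)$, and $F_B$ is not a minimal side containing $x$.
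\end{enumerate}
\end{definition}

If $B$ is reduced, then every point of $F_B$ is positive on $B$. Every minimal side is $F_B$ for a reduced $B$. Indeed, it is $F_B$ for some $B$ with $z(B)>0$, and if $z(B')=z(B)$ for some $B'\subsetneq B$, then $F_{B'}\subseteq F_B$. By minimality $B$ can be replaced by $B'$, and the value of $z$ is unchanged.

\begin{proposition}\label{prop:harmless}
If every non-empty subset of $\supp x$ is harmless for $x$, then $x$ is a hidden point of $L$.
\end{proposition}
\begin{proof}
Since $z$ is increasing, $x(B)=x(B\cap\supp x)\le z(B)$ for all $B$. So $x\in L$. If $x$ were in a minimal side $F_B$ with $B$ reduced, then $B$ would be a subset of $\supp x$ satisfying none of (i), (ii), and (iii).
\end{proof}

\section{Slices with flat sides}\label{Main}

In low powers a flat side forces a hidden point.

\begin{lemma}\label{lem:main}
If $r\le4$, then every slice with a flat side has a hidden point.
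\end{lemma}
\begin{proof}
By Proposition~\ref{prop:shift} it can be assumed that $r=4$. Choose $A$ so that $F=F_A$ is flat and $t=z(A)$ is as large as possible, and take $A$ reduced. Points of $F$ are positive on $A$, so $|A|\le t$. Also $|A|\le3$, as $F$ has at least two points.

Call a coordinate $i$ \emph{large} if $z(i)\ge2$. Most of the hidden points below are sums of four distinct basis vectors. For such a point, a singleton or pair is harmless if it contains a large coordinate. A triple is harmless if it contains a pair with $z\ge3$, and the whole support is harmless if it contains a triple with $z=4$. These facts and the following observations are used throughout.

\begin{enumerate}
\item[(a)] \emph{If $z(B)>t$, or if $y(B)$ is not constant for $y\in F$, then $F_B$ has a point outside $F$.} Otherwise $F_B=F$ by minimality, and this is impossible in both cases.

\item[(b)] \emph{If $a\in F$ and $\emptyset\ne B\subseteq\supp a\setminus A$, then there is $c\in L$ with $c(A)<t$ and $c(A\cup B)\ge t+a(B)$. In particular $z(B)>a(B)$.} Apply (a) to $A\cup B$.

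\item[(c)] \emph{If $x\notin F$ and all coordinates of $x$ in $B\subseteq A$ equal $1$, then $B$ is harmless for $x$.} Either $z(B)>|B|$, or $z(B)=|B|$ and $F\subseteq F_B$.

\item[(d)] \emph{Let $c\in L$ and $c_p=x_p=1$. If $z(\supp c\setminus\{p\})\le3$ and $\supp x\not\subseteq\supp c$, then $\{p\}$ is harmless for $x$.} If $p$ is not large, then $F_p$ contains the side $F_{\supp c}$, which does not contain $x$.

\item[(e)] \emph{Let $m,j,k$ be distinct and $z(j)=2$. If $2\e_m+2\e_j$ and $2\e_m+2\e_k$ are in $L$, then their midpoint is hidden.} The midpoint is in $L$, and a side containing it contains both endpoints. If this side is $F_B$ with $B$ reduced, then $B=\{m\}$ and $z(m)=2$. Then $F_{mj}=\{2\e_m+2\e_j\}$ is a smaller side.
\end{enumerate}

\emph{Case 1: $A=\{1\}$.} Suppose that there are $a,b\in F$ and $j\in\supp b\setminus\supp a$. Let $x=a-\e_1+\e_j$, and let $B\subseteq\supp x$ be non-empty. If $j\notin B$, then $x(B)<z(B)$; this is clear if $1\in B$ and follows from (b) otherwise. If $j\in B$ and $B\ne\{j\}$, then $x(B)\le z(B\setminus\{j\})$ for the same two reasons. Finally $j$ is large by (b) applied to $b$. So $x$ is hidden.

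Otherwise all points of $F$ have the same support. Up to relabeling this forces $t=1$ and $F=\{(1,2,1),(1,1,2)\}$, where trailing zeros are omitted. By (b), $z(2)\ge3$, $z(3)\ge3$, and $z(23)=4$. The side $F_{23}$ contains $(0,3,1)$ and $(0,2,2)$, so it is not minimal by the choice of $t$. Hence $(0,2,2)$ is hidden.

\emph{Case 2: $A=\{1,2\}$ and $t=2$.} Here $z(1)=z(2)=1$, and the points of $F$ are $\e_1+\e_2+\alpha$ with $\alpha$ of degree two. Let $J$ be the union of the supports of these $\alpha$. By (b), every $k\in J$ is large and has $z(1k)\ge3$ or $z(2k)\ge3$.

Distinct vectors of degree two have distinct supports, so we can choose $\alpha$ and $j\in J\setminus\supp\alpha$. By (b) it can be assumed that $z(\{1\}\cup\supp\alpha)=4$. Let $x=\e_1+\alpha+\e_j$. A subset that meets $\supp\alpha$ and contains at most one of $1$ and $j$ is harmless by (b). The set $\{1\}$ is harmless by (c). The sets $\{j\}$, $\{1,j\}$, and $\supp x$ are harmless too. So $x$ is hidden, unless $\alpha=\e_k+\e_l$ with $k\ne l$ and a triple, say $\{1,j,l\}$, is not harmless. In that case
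\[z(1j)\le2,\qquad z(1l)\le2,\qquad z(jl)\le2.\]
It follows that $z(l)=2$, $z(2j)\ge3$, and $z(2l)\ge3$. Thus $L$ contains a point $d=\e_2+2\e_l+\e_s$ with $s\notin\{1,2,j,l\}$.

Let $y=\e_2+\e_j+\e_l+\e_s$. Every triple in its support contains one of the pairs $\{2,j\}$, $\{2,l\}$, and $\{l,s\}$, on which $z\ge3$. Moreover $z(2ls)=4$, the coordinates $j$ and $l$ are large, and $\{2\}$ is harmless by (c). The remaining sets $\{s\}$ and $\{2,s\}$ are harmless if $s$ is large. If it is not, then $F_{2ls}=\{d\}$ is contained in both $F_s$ and $F_{2s}$, and again they are harmless. So $y$ is hidden.

\emph{Case 3: $A=\{1,2\}$ and $t=3$.} Here $z(1),z(2)\le2$. Every point of $F$ has one non-zero coordinate outside $A$, and that coordinate is large by (b).

Suppose first that two different outside coordinates occur, say $3$ and $4$, with $(2,1,1,0)\in F$. Let $x=(1,1,1,1)$. The coordinates $1,3,4$ are large, $\{2\}$ is harmless by (c), $z(12)=3$, $z(13)\ge3$, and $z(123)=4$. So $x$ is hidden unless $\{2,3,4\}$ is not harmless. In that case $z(23)=z(24)=2$. The points given by (b) for $B=\{3\}$ and $B=\{4\}$ are then $(2,0,2,0)$ and $(2,0,0,2)$, and (e) applies.

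Otherwise $F=\{(2,1,1),(1,2,1)\}$ up to relabeling. The coordinates $1,2,3$ are large, $z\ge3$ on their pairs, and $z(123)=4$. If $z(13)=z(23)=4$, then $(2,0,2)$ and $(0,2,2)$ are in $L$, and (e) applies. So assume that $z(23)=3$. By (a) there is $d\in L\setminus F$ with $d_2=2$. It has $d_1=0$ and $d_3\le1$, so its support contains some $p>3$. Take $p$ large if possible, and let $x=\e_1+\e_2+\e_3+\e_p$. Every subset other than $\{p\}$ is harmless, and so is $\{p\}$ if $p$ is large. If $p$ is not large, then $\supp d\setminus\{p\}$ is $\{2,3\}$ or $\{2,p'\}$ with $p'$ not large. The value of $z$ on this set is at most $3$, so (d) applies. Thus $x$ is hidden.

\emph{Case 4: $A=\{1,2,3\}$ and $t=3$.} It can be assumed that $F$ contains $\e_1+\e_2+\e_3+\e_j$ for $j=4,5$. Both $4$ and $5$ are large. Say that $i\in A$ is \emph{$j$-good} if $z(ij)\ge3$. By (b), for $j=4,5$ there is $c^j\in L$ supported in $A\cup\{j\}$ with $c^j(A)\le2$. Either $c^j=2\e_m+2\e_j$ for some $m\in A$, or there is a pair $\{i,k\}\subseteq A$ of $j$-good elements with $z(ikj)=4$.

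For a pair $\{i,k\}\subseteq A$ let $x=\e_i+\e_k+\e_4+\e_5$. Subsets of $A$ are harmless by (c). So $x$ is hidden under the following three conditions:
\begin{itemize}
\item[-] each of $i$ and $k$ is $4$-good or $5$-good;
\item[-] the pair contains a $4$-good element and a $5$-good element;
\item[-] $z(ik4)=4$ or $z(ik5)=4$.
\end{itemize}
If the second alternative holds for both $c^4$ and $c^5$, then the pair for $c^4$ works, because any two pairs in $A$ intersect. So assume that $c^5=2\e_m+2\e_5$. If some $i\ne m$ is $4$-good, then $\{i,m\}$ works. If not, then $c^4=2\e_m+2\e_4$ and $z(4)=2$, and (e) applies.

\emph{Case 5: $t=4$ and $|A|\ge2$.} We start with one more observation. If $z(1)=3$, the coordinate $2$ is large, and $3\e_1+\e_p\in L$ with $p\ne2$, then $2\e_1+\e_2+\e_p$ is hidden. Indeed, $\{1\}$ and $\{2\}$ satisfy (i), the sets with at least two elements satisfy (ii), and $\{p\}$ is harmless by (d).

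Let $A=\{1,2\}$. By convexity and symmetry $F$ contains $(3,1)$ and $(2,2)$. Since $A$ is reduced, $z(1)=3$. By (a) there is a point $3\e_1+\e_p\in L$ with $p\notin A$, and the observation applies.

Let $A=\{1,2,3\}$. By symmetry $F$ contains $(2,1,1)$ and $(1,2,1)$, and $z=3$ on all pairs in $A$. If $z(1)=3$, then $L$ contains $3\e_1+\e_p$ for some $p\notin A$, and the observation applies. So assume that $z(1)=2$. By (a) there is $c\in L\setminus F$ with $c_1+c_3=3$. It has $c_2=0$, $c_3\ge1$, and $c_p=1$ for some $p\notin A$. Let $x=\e_1+\e_2+\e_3+\e_p$. Subsets of $A$ are harmless by (c), and $\{p\}$ is harmless by (d). The other sets satisfy (ii), except for $\{3,p\}$ when neither $3$ nor $p$ is large. In that case $F_{13p}=\{c\}$ is contained in $F_{3p}$, so $\{3,p\}$ is harmless. Thus $x$ is hidden.
\end{proof}

The lemma fails for $r=5$. The following slice is obtained from Example~\ref{ex:rhombus} by adding a point that keeps $(1,2,1)$ from being exposed, without creating further lattice points.

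\begin{example}\label{ex:counter}
Let $q=6$ and $r=5$, and let $z$ be the label of the five points
\[a=(2,1,1,1,0,0),\qquad b=(1,2,1,1,0,0),\qquad c=(1,1,2,1,0,0),\]
\[u=(2,0,2,1,0,0),\qquad v=(0,3,0,0,1,1).\]
Let $y$ be in the slice. From $z(45)=z(46)=1$ and $z(1235)=z(1236)=4$ it follows that $y_5=y_6=1-y_4$. If $y_4=0$, then $z(156)=z(356)=2$ gives $y=v$. If $y_4=1$, then $z(1)=z(3)=2$ and $z(124)=z(234)=4$ give $y_1,y_3\in\{1,2\}$. So the slice is $\{a,b,c,u,v\}$.

It has the sides
\[F_{13}=\{u\},\qquad F_5=\{v\},\qquad F_{124}=\{a,b\},\qquad F_{234}=\{b,c\}.\]
Every side contains one of these. Indeed, the points among $a,b,c,u$ that maximize $y(B)$ include $u$, unless $B\cap\{1,2,3\}$ is $\{1,2\}$, $\{2,3\}$, or $\{2\}$. In these cases the maximizers are $\{a,b\}$, $\{b,c\}$, and $\{b\}$, and in the last case $v(B)\ge3\ge b(B)$.

The complex $D$ in Proposition~\ref{prop:betti} is thus the disjoint union of the edge $\{a,c\}$ and the vertex $b$. Hence $\beta_{3,z}(\E_6^5)=1$. The faces $\{b,u,v\}$ and $\{a,c,u,v\}$ both have label $z$, so no Scarf face has this label.
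\end{example}

\begin{theorem}\label{thm:main}
If $r\le4$, then the Scarf complex of $\E_q^r$ is a minimal cellular resolution for every $q$ and every field. If $r\ge5$ and $q\ge6$, then it is not a resolution over any field.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:main} and Proposition~\ref{prop:match}.

For $r\ge5$ and $q\ge6$, Proposition~\ref{prop:shift} gives a slice with the same sides as in Example~\ref{ex:counter}. Its label $z$ has $\beta_{3,z}=1$ and is not the label of a Scarf face. If the Scarf complex were a resolution, then it would be minimal and contain a face with label $z$.
\end{proof}

\begin{corollary}
Let $I$ be generated by $q$ square-free monomials. Then $\beta_i(I^4)$ is at most the number of $i$-dimensional Scarf faces of $\E_q^4$. If $q\ge17$, then
\[\operatorname{pd}I^4\le\binom q4-1.\]
Both bounds are attained by $\E_q$ over every field.
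\end{corollary}
\begin{proof}
The first bound follows from Theorem~\ref{thm:main} and the inequality $\beta_i(I^4)\le\beta_i(\E_q^4)$ from~\cite{CEF}. For the second, we find the largest size of a Scarf face. The Scarf faces are the slices in which every point is exposed. The $\binom q4$ points with entries in $\{0,1\}$ form such a slice.

Let $L$ be any Scarf face, and let $L_0$ consist of its zero-one points $x$ with $F_{\supp x}=\{x\}$. Assign a set $B(x)$ with at most three elements to each $x\in L\setminus L_0$. If $x$ is not a zero-one point, let $B(x)=\supp x$. Otherwise let $B(x)$ be a reduced set with $F_{B(x)}=\{x\}$. In both cases no point of $L_0$ has a support containing $B(x)$, and $B(x)$ lies in at least $q-3$ sets of size four.

A set $C$ of size four contains $B(x)$ for at most $14$ points $x$. At most $8$ points of $L$ are supported in $C$, since two points that are congruent modulo $2$ would have a midpoint in $L$ that is not exposed. The sets $B(x)\subseteq C$ of the zero-one points form an antichain, so there are at most $6$ of them. Therefore
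\[(q-3)\,|L\setminus L_0|\le14\left(\binom q4-|L_0|\right),\]
and $|L|\le\binom q4$ for $q\ge17$.
\end{proof}

\section{Slices from graphs}\label{Graph}

The flat sides in Example~\ref{ex:counter} are the edges of a path. In higher powers any graph occurs. Let $\mathrm{Ind}(G)$ be the complex of independent sets of a graph $G$.

\begin{theorem}\label{thm:graph}
Let $G$ be a graph with $n\ge2$ vertices, none of them isolated, and let $r=2n+2$. There are integers $q$ and $h$ and a label $z$ such that
\[\beta_{i,z}(\E_q^r)=\dim\widetilde H^{h-i}(\mathrm{Ind}(G);\mathbb K)\]
for all $i$ and all fields $\mathbb K$.
\end{theorem}
\begin{proof}
Take two \emph{main} coordinates $(v,0)$ and $(v,1)$ for each vertex $v$. Consider all pairs $s=(u,f)$, where $u$ is a vertex and $f$ maps its set of neighbors $N(u)$ to $\{0,1\}$. For each $s$ take a set $P_s$ of $|N(u)|$ new coordinates, and let $Q_s=\{(v,f(v))\mid v\in N(u)\}$. Define
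\[a_v=\e_{(v,0)}+\e_{(v,1)},\qquad c_s=a_u-\sum_{i\in Q_s}\e_i+\sum_{p\in P_s}\e_p.\]
Adding $1$ to all main coordinates turns these vectors into points of $V$ with $r=2n+2$. This translation is suppressed in the notation, so all points have coordinate sum $2$. Let $\Omega$ be the set of all $a_v$ and $c_s$, and let $z$ be its label. If $B$ consists of main coordinates, then $z(B)=\max_va_v(B)\le2$.

The first step is to show that the slice is $\Omega$. Let $x$ be a point in it. The value of $z$ is $1$ on each new coordinate, and also on each pair of new coordinates from different sets $P_s$. So $x$ is equal to $1$ on a subset $P$ of a single $P_s$, and it vanishes on the other new coordinates. Let $k=|P|$.

Suppose that $k=0$. The positive entries of $x$ are equal to $1$, and their sum is both at least $2$ and at most $2$. So there are two of them and no negative entries. The value of $z$ on their pair is $2$, so $x=a_v$ for some $v$.

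Suppose that $k\ge1$, and write $s=(u,f)$. For every set $B$ of main coordinates, the inequality $x(B\cup P)\le z(B\cup P)$ reads
\begin{equation}\label{eq:pad}
x(B)\le\max\{z(B)-k,\ c_s(B)\}.
\end{equation}
Thus $x$ is at most $1$ on the two coordinates of $u$, and at most $0$ on all other main coordinates. We claim that $x_i\le-1$ for all $i\in Q_s$. For $k\ge2$ this is~\eqref{eq:pad} with $B=\{i\}$. For $k=1$ the main coordinates of $x$ sum to $1$, so $x_j=1$ for a coordinate $j$ of $u$, and the claim is~\eqref{eq:pad} with $B=\{i,j\}$. Hence $x\le c_s$ in every coordinate. The two points have the same coordinate sum, so $x=c_s$.

The next step is to find the minimal sides. Each $c_s$ is exposed by any coordinate in $P_s$. If $uv$ is an edge, then the four main coordinates of $u$ and $v$ cut out the side $\{a_u,a_v\}$, since every other point has sum at most $1$ on them.

Let $F_B$ be a side that contains no $c_s$. It consists of the points $a_v$ for which $a_v(B)$ is maximal. Suppose that these vertices are independent, and let $u$ be one of them. Every neighbor $v$ of $u$ has $a_v(B)<a_u(B)\le2$, so there is $f(v)$ with $(v,f(v))\notin B$. For $s=(u,f)$ we get $c_s(B)\ge a_u(B)$, a contradiction. So $F_B$ contains $\{a_u,a_v\}$ for some edge $uv$.

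The minimal sides are therefore the singletons $\{c_s\}$ and the edges of $G$. The complex $D$ in Proposition~\ref{prop:betti} is $\mathrm{Ind}(G)$, and the theorem follows with $h=|\Omega|-2$.
\end{proof}

Let $\Gamma$ be a finite simplicial complex that is not a simplex. Its barycentric subdivision is $\mathrm{Ind}(G)$, where $G$ joins two non-empty faces of $\Gamma$ if neither contains the other. This graph has no isolated vertices. So the cohomology of $\Gamma$ occurs in a multidegree of some $\E_q^r$, and the conjecture cannot be repaired by choosing another complex.

\begin{corollary}
For every prime $p$ there are $q$ and $r$ such that some total Betti number of $\E_q^r$ is larger in characteristic $p$ than in characteristic zero. In characteristic $p$ this ideal has no minimal cellular resolution on any regular cell complex.
\end{corollary}
\begin{proof}
Let $\Gamma$ triangulate a disk attached to a circle by a map of degree $p$. Its reduced cohomology vanishes in characteristic zero but not in characteristic $p$, so Theorem~\ref{thm:graph} gives a multigraded Betti number that is larger in characteristic $p$. By~\eqref{eq:betti} and the universal coefficient theorem, no multigraded Betti number is smaller in characteristic $p$. This proves the first statement.

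A finite complex that is acyclic in characteristic $p$ is also acyclic over $\mathbb Q$. A minimal cellular resolution in characteristic $p$ would thus be one over $\mathbb Q$ as well, and its cells would count the Betti numbers over both fields.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} E. Batzies and V. Welker. Discrete Morse theory for cellular resolutions. \emph{J. Reine Angew. Math.} 543 (2002), 147--168.

\bibitem{BPS} D. Bayer, I. Peeva, and B. Sturmfels. Monomial resolutions. \emph{Math. Res. Lett.} 5 (1998), 31--46.

\bibitem{BS} D. Bayer and B. Sturmfels. Cellular resolutions of monomial modules. \emph{J. Reine Angew. Math.} 502 (1998), 123--140.

\bibitem{BT} A. Bj\"orner and M. Tancer. Combinatorial Alexander duality: a short and elementary proof. \emph{Discrete Comput. Geom.} 42 (2009), 586--593.

\bibitem{CDF} T. Chau, A. Duval, S. Faridi, T. Holleben, S. Morey, and L. M. \c{S}ega. Realizing resolutions of powers of extremal ideals. \emph{Combinatorial Theory} (2025).

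\bibitem{CDF2} T. Chau, A. Duval, S. Faridi, T. Holleben, S. Morey, and L. M. \c{S}ega. Symbolic powers and integral closures via extremal ideals. arXiv:2602.05076.

\bibitem{CEF} S. M. Cooper, S. El Khoury, S. Faridi, S. Mayes-Tang, S. Morey, L. M. \c{S}ega, and S. Spiroff. Simplicial resolutions of powers of square-free monomial ideals. \emph{Algebr. Comb.} 7 (2024).

\bibitem{EFSS} S. El Khoury, S. Faridi, L. M. \c{S}ega, and S. Spiroff. The Scarf complex and Betti numbers of powers of extremal ideals. \emph{J. Pure Appl. Algebra} 228 (2024).

\bibitem{F} R. Forman. Morse theory for cell complexes. \emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{J} J. Jonsson. \emph{Simplicial complexes of graphs}. Lecture Notes in Mathematics 1928, Springer, 2008.

\bibitem{K} D. Kozlov. \emph{Combinatorial algebraic topology}. Springer, 2008.

\bibitem{N} P. Nor\'en. Slicing and dicing polytopes. arXiv:1608.05372.

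\end{thebibliography}
\end{document}
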